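\documentclass{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cyc}{Cyc}
\DeclareMathOperator{\rad}{rad}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mF}{\mathbb F}
\newcommand{\grp}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On absolute separability of circulant S-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An S-ring is absolutely separable if its structure constants determine its Cayley scheme among all association schemes. For an arbitrary S-ring over a cyclic group we describe all schemes that have the same structure constants and are standard on the normal sections with trivial radical. This gives a necessary and sufficient condition for absolute separability to pass from these sections to the whole ring. For cyclic $p$-groups the problem is reduced completely to sections of order~$p$. We show that absolute separability is not preserved by duality. If $n$ has at least four prime factors, counted with multiplicity, then all S-rings over $\mZ_n$ are absolutely separable if and only if $n$ divides $3\cdot2^k$ or $4\cdot3^k$ for some~$k$.
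\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $\cS$ a partition of $G$ in which the identity forms a part and the inverse of a part is a part. If the sums over the parts span a subring $\cA$ of $\mZ G$, then $\cA$ is called a \emph{Schur ring}, or \emph{S-ring}, and the parts are its \emph{basic sets}. The S-ring is \emph{circulant} if $G$ is cyclic. In this paper $G=\mZ_n$, written additively.

The separability problem asks whether the structure constants $c_{XY}^Z$ of $\cA$ determine it. By a \emph{model} of $\cA$ we mean a nonempty finite set $\Omega$ with a coloring $r:\Omega\times\Omega\to\cS$ such that $r(x,y)=\{0\}$ exactly when $x=y$, $r(y,x)=-r(x,y)$, and
$$
|\{z\in\Omega:\ r(x,z)=X,\ r(z,y)=Y\}|=c_{XY}^{r(x,y)}
$$
for all $x,y\in\Omega$ and $X,Y\in\cS$. In the \emph{Cayley model}, $\Omega=G$ and $r_0(x,y)$ is the basic set containing $y-x$. A general model is just an association scheme together with an algebraic isomorphism from the Cayley scheme onto it. Isomorphisms of models are color preserving bijections, and a model isomorphic to the Cayley one is called \emph{standard}.

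Evdokimov and Ponomarenko~\cite{EP15} call $\cA$ \emph{separable} if those of its models that come from circulant S-rings are standard. They gave a criterion for this when $\cA$ is quasidense, namely the surjectivity of a homomorphism from multipliers to outer multipliers. They deduced that S-rings over cyclic $p$-groups are separable and that separability is preserved by duality. Ryabov~\cite{R} extended the result on $p$-groups to models coming from abelian groups.

We put no restriction on the models, and say that $\cA$ is \emph{absolutely separable} if all of them are standard. This is separability in the sense of the theory of coherent configurations~\cite{CP}. It is also the notion relevant to graph isomorphism: a graph has Weisfeiler--Leman dimension at most~$2$ if and only if its coherent closure is separable in this sense~\cite{FKV}. The dimension of circulant graphs is unbounded~\cite{WRP}. It is at most $3$ for prime power order~\cite{P22}, and at most $2$ for Frobenius circulants whose order is not of the form $p$, $p^2$, $p^3$, $pq$ or $p^2q$~\cite{PR}. For the dimension relative to circulant graphs, see~\cite{WP}.

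To state the criterion, let $P$ be the set of prime powers $a>1$ dividing $n$. For $H\le G$ let $P(H)$ consist of those dividing $|H|$. Write $a\preceq b$ if $a\in P(H)$ for every $\cA$-group $H$ with $b\in P(H)$. This is a preorder whose down-sets are the sets $P(H)$ of the $\cA$-groups. An $\cA$-section $U/L$ gives the convex set $C=P(U)\setminus P(L)$. Every convex set arises in this way, and sections giving the same set are projectively equivalent. We therefore call convex sets \emph{classes}, and write $G_C$, $\cA_C$ and $n_C$ for the group, the S-ring and the order of a class~$C$. Put
$$
C^+=\{b\in P\setminus C:\ a\preceq b\text{ for some }a\in C\},\qquad a^+=\{a\}^+.
$$

A class $C$ is \emph{rigid} if $\cA_C$ is normal and has trivial radical. Its basic sets are then the orbits of a group $K_C\le\aut(G_C)$. A class contained in a rigid one is \emph{subrigid}. An \emph{interval} is a nonempty subrigid class of prime power order; its largest and smallest elements are its \emph{top} and \emph{bottom}. A model of $\cA$ induces models of each $\cA_C$, and it is \emph{locally standard} if those induced on the rigid classes are standard.

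For an element $a$ of a class $C$ that is a power of the prime $p$, let $C[a]$ be the set of divisors of $a$ in $C$, and $n_{C[a]}=p^{|C[a]|}$. Put
$$
M_C=\prod_{a\in C}\mZ_{n_{C[a]}}^*,\qquad M=M_P=\prod_{a\in P}\mZ_a^*.
$$
The elements of $M$ are the generalized multipliers of Muzychuk~\cite{M04}. The group $\aut(G_C)$ embeds diagonally in $M_C$. For $D\subset C$ there is a restriction map $M_C\to M_D$, which omits some components and reduces the others. Let $O$ be the group of all families $u=(u_C)$, with $C$ rigid and $u_C\in M_C/K_C$, that are compatible with restriction, and let $\theta:M\to O$ be the natural homomorphism. For an up-set $F\subset P$ define two subgroups:
\begin{itemize}
\item $M^F$ consists of all $m\in M$ such that $m_a\equiv1\pmod{n_J}$ for each interval $J$ with top $a$ and $F\not\subset J^+$;
\item $O^F$ consists of all $u\in O$ such that each coset $u_C$ contains an element $m$ with $m_a=1$ whenever $F\not\subset C^+\cup a^+$.
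\end{itemize}
Then $\theta(M^F)\le O^F$, because $C[a]^+\subset C^+\cup a^+$.

\begin{theorem}\label{main}
Let $\cA$ be an arbitrary circulant S-ring. All locally standard models of $\cA$ are standard if and only if the following conditions hold:
\begin{enumerate}
\item for each interval $J$ of odd order greater than $3$, the rigid classes $C\supset J$ form a connected poset under inclusion, and the intersection of their sets $C^+$ is contained in $J^+$;
\item $\theta(M^F)=O^F$ for each up-set $F\subset P$.
\end{enumerate}
In particular, {\rm(1)} and {\rm(2)} are necessary for $\cA$ to be absolutely separable. They are sufficient if $\cA_C$ is absolutely separable for every maximal rigid class~$C$.
\end{theorem}

The proof describes all locally standard models and decides which of them are standard (Theorem~\ref{twists}). The models studied in~\cite{EP15} involve only the up-set $F=\varnothing$ (Remark~\ref{constant}). Condition~(1) and the other up-sets account for models that are not circulant.

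For $p$-groups we obtain an unconditional criterion. Here the maximal rigid classes are segments of the chain $P$, none containing another.

\begin{theorem}\label{pgroup}
Let $\cA$ be an S-ring over a cyclic $p$-group, and let $C_1,\dots,C_s$ be its maximal rigid classes in increasing order. Then $\cA$ is absolutely separable if and only if
\begin{enumerate}
\item in the case $p\ge5$, none of the S-rings $\cA_{C_i\cap C_{i+1}}$ has rank $2$;
\item $\cA_{C_i}$ is absolutely separable whenever $n_{C_i}=p$.
\end{enumerate}
\end{theorem}

The conditions of Theorem~\ref{main} are not invariant under reversing the preorder. Accordingly, the duality theorem of~\cite{EP15} has no absolute analog.

\begin{theorem}\label{dual}
There is an absolutely separable S-ring over $\mZ_{72}$ whose dual is not absolutely separable.
\end{theorem}

Call $n$ \emph{good} if every S-ring over $\mZ_n$ is absolutely separable.

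\begin{theorem}\label{orders}
Suppose that $n$ is not a product of two distinct primes greater than $3$. Then $n$ is good if and only if one of the following holds:
\begin{enumerate}
\item $n$ divides $3\cdot2^k$ or $4\cdot3^k$ for some $k$;
\item $n\in\{p,2p,3p,4p,p^2\}$ for a good prime $p\ge5$.
\end{enumerate}
\end{theorem}

Thus all circulant graphs of the orders in (1) have Weisfeiler--Leman dimension at most~$2$. These are the only good numbers with at least four prime factors, counted with multiplicity.

What we do not settle is the absolute separability of the rigid S-rings themselves. It holds if $|K_C|\le2$, if the prime divisors of $n_C$ are large compared with $|K_C|$, or if $n_C$ is a composite prime power (Section~\ref{local}). In general the question includes that of which cyclotomic schemes of prime degree are determined by their intersection numbers. The local hypothesis in Theorem~\ref{main} cannot be dropped: the S-ring of the Paley graph of order $29$ satisfies (1) and (2), but other strongly regular graphs have the same parameters.

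\section{Auxiliary statements on S-rings and models}

\subsection{Circulant S-rings}
An \emph{$\cA$-group} is a subgroup that is a union of basic sets. The \emph{radical} $\rad(\cA)$ is the group of all $g$ with $X+g=X$, where $X$ is a basic set containing a generator of $G$; it does not depend on $X$. The S-ring is \emph{normal} if all automorphisms of its Cayley model are affine maps. It is a \emph{proper $U/L$-wreath product} if $0<L\le U<G$ are $\cA$-groups and $X+L=X$ for all basic sets $X$ outside $U$. We write $\cyc(K,G)$ for the S-ring whose basic sets are the orbits of $K\le\aut(G)$. The following theorem goes back to \cite{LM,EP02}; we quote it from \cite[Theorems~4.1 and~4.2]{EP12}.

\begin{theorem}\label{structure}
Let $\cA$ be a circulant S-ring. If $\rad(\cA)\ne0$, then $\cA$ is a proper $U/L$-wreath product for some section $U/L$. If $\rad(\cA)=0$, then $\cA$ is the tensor product of a normal S-ring with trivial radical and S-rings of rank~$2$. If $\cA$ is normal, then $\cA=\cyc(K,G)$ for some $K$.
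\end{theorem}

A tensor product is normal exactly when its factors are, and an S-ring of rank~$2$ is normal exactly when $n\le3$. If $K\le\{\pm1\}$, then $\cyc(K,G)$ is normal, since its automorphisms preserve a cycle. Directly from the definition,
\begin{equation}\label{rad}
\rad(\cyc(K,\mZ_n))\ne0\iff K\supset1+(n/q)\mZ_n\ \text{ for a prime $q$ with }q^2\mid n.
\end{equation}
For a subrigid class $C$ we have $\cA_C=\cyc(K_C,G_C)$ for a unique group $K_C$, and $K_C$ maps onto $K_D$ for every class $D\subset C$. All subgroups of $G_C$ are $\cA_C$-groups, so on $C$ the preorder is divisibility.

\subsection{Digits}
Write $G$ as a direct sum of groups $\mZ_{p^k}$. For $a=p^i\in P$ let $g_a$ be the element $p^{k-i}$ of the corresponding summand; it has order $a$. Every $x\in G$ is uniquely $\sum_ax_ag_a$ with \emph{digits} $0\le x_a<p$. For $E\subset P$ put $x_E=(x_a)_{a\in E}$, and let $E_p$ be the set of powers of $p$ in $E$. Note that $x-y\in H$ if and only if $x_a=y_a$ for all $a\notin P(H)$.

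For a class $C$ we take $G_C=\bigoplus_p\mZ_{p^{|C_p|}}$ and label its digits by the elements of $C$ in the same order. Thus $x_C\in G_C$. If $C=P(U)\setminus P(L)$, then $u\mapsto u_C$ is an epimorphism $U\to G_C$ with kernel $L$, and
$$
(x+u)_C=x_C+u_C\qquad(x\in G,\ u\in U).
$$
The set $C^+$ is an up-set, and the largest section of the class $C$ has $P(U)=P\setminus C^+$. The image $\cA_C$ of $\cA_{U/L}$ does not depend on the section \cite[Theorem~3.2]{EP12}, and its preorder is the restriction of $\preceq$ to $C$.

\subsection{Aligned models}
In any model, the relation $r(x,y)\subset H$, where $H$ is an $\cA$-group, is an equivalence $\sim_H$ with blocks of size $|H|$. Each block is a model of $\cA_H$, and the set of blocks is a model of $\cA_{G/H}$ (see \cite[Chapter~3]{CP}). A model is \emph{aligned} if $\Omega=G$ and the blocks of each $\sim_H$ are the cosets of $H$. The next lemma is a form of the coordinatization of distributive block structures, cf.~\cite{BPRS}.

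\begin{lemma}\label{align}
Every model is isomorphic to an aligned one.
\end{lemma}

\begin{proof}
Let $Q$ run over the equivalence classes of the preorder, and let $U_Q/L_Q$ be the largest section of the class $Q$. In each block of $\sim_{U_Q}$, label the blocks of $\sim_{L_Q}$ bijectively by $G_Q$. The labels define a map $f:\Omega\to G$. We claim that $x\sim_Hy$ if and only if $f(x)$ and $f(y)$ agree outside $P(H)$.

If $x\sim_Hy$ and $Q$ lies outside $P(H)$, then $H\le L_Q$, so the $Q$-labels agree. For the converse use downward induction on $H$. Choose $Q$ minimal outside $P(H)$, and let $P(H')=P(H)\cup Q$. By induction $x\sim_{H'}y$. Since $H'\le U_Q$ and the $Q$-labels agree, $x\sim_{L_Q}y$. Finally, $H'\cap L_Q=H$.

The claim for $H=0$ shows that $f$ is a bijection, and the lemma follows.
\end{proof}

Let $r$ be aligned, $C$ the class of $U/L$, and $x\in G$. The formula
$$
r_{C,x}(y_C,z_C)=r(y,z)_C\qquad(y,z\in x+U)
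$$
defines an aligned model of $\cA_C$. Comparison with the largest section shows that it does not depend on $U/L$ and depends only on $x_{C^+}$. Likewise, a permutation $f$ of $G$ that permutes the cosets of each $\cA$-group induces a permutation $f_{C,x}:y_C\mapsto f(y)_C$ of $G_C$, which depends only on $x_{C^+}$. Both operations are transitive; for example, $(r_{C,x})_{D,x}=r_{D,x}$ for $D\subset C$, where we write $x$ for $x_C$.

If $f$ is an isomorphism from $r$ onto the Cayley model, then $f_{C,x}$ is one from $r_{C,x}$ onto the Cayley model of $\cA_C$. If $\cA=\cA_C\otimes\cA_D$, then $C^+=D^+=\varnothing$, and $r$ is the product of its restrictions to $C$ and $D$. So tensor products preserve absolute separability.

\begin{lemma}\label{glue}
Suppose that for each rigid class $C$ and each $x\in G$ an aligned model $\rho_{C,x}$ of $\cA_C$ is given, depending only on $x_{C^+}$. Suppose that $(\rho_{C,x})_{D,x}=\rho_{D,x}$ for all rigid classes $D\subset C$. Then $\cA$ has exactly one aligned model $r$ such that $r_{C,x}=\rho_{C,x}$ for all rigid $C$ and all $x$.
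\end{lemma}

\begin{proof}
We use induction on $n$. If $\rad(\cA)=0$, then by Theorem~\ref{structure} the S-ring $\cA$ is the tensor product of $\cA_C$, with $C$ rigid, and S-rings of rank $2$ and order at least~$4$. A class meeting one of the latter factors contains it as a tensor factor, and so is not rigid. Hence every rigid class lies in $C$. The required model must be the product of $\rho_{C,0}$ with the unique aligned models of the other factors.

Now let $\cA$ be a proper $U/L$-wreath product, $B=P(U)$ and $B'=P\setminus P(L)$. Every $\cA$-group lies in $U$ or contains $L$. A class that lies in neither $B$ nor $B'$ has a nontrivial radical, since that radical contains the image of $L$. So every rigid class lies in $B$ or $B'$. By induction there are unique aligned models $r'$ of $\cA_{B'}$ and $r_x$ of $\cA_B$, one for each coset $x+U$, with the prescribed restrictions. By uniqueness for $\cA_{B\cap B'}$, their restrictions to $B\cap B'$ at $x$ coincide.

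We are forced to put $r(y,z)=r_y(y_B,z_B)$ if $z-y\in U$, and otherwise to let $r(y,z)$ be the full preimage of $r'(y_{B'},z_{B'})$. This coloring is aligned, and modulo $L$ it equals $r'$. It remains to count the points $z$ with $r(y,z)=X$ and $r(z,w)=Y$.

If $X,Y\subset U$, the count takes place in one model $r_y$, or is zero. Let $X\not\subset U$, and denote images modulo $L$ by bars. The first condition depends only on $z+L$. A coset of $L$ that has the color $\bar Y$ with $w+L$ contains exactly $|Y|/|\bar Y|$ points $z$ with $r(z,w)=Y$. This is clear if $Y\not\subset U$, and otherwise follows from the structure constants in $r_w$. So the count equals $c_{\bar X\bar Y}^{\bar Z}|Y|/|\bar Y|$, where $Z=r(y,w)$, exactly as in the Cayley model. The case $Y\not\subset U$ is symmetric.
\end{proof}

\section{Atlases and twists}

\subsection{Isometries}
Let $C$ be subrigid. An \emph{isometry} of $G_C$ is a permutation $f$ that permutes the cosets of each subgroup. It is a product of isometries of the Sylow subgroups. We expand it in the manner of van der Put (see~\cite{S}).

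For $a\in C_p$ the basis element $g_a$ of $G_C$ has order $n_{C[a]}$. Let $x'$ be obtained from $x\in G_C$ by keeping only the digits at the proper multiples of $a$. Define $\delta_a(x;c)\in\mZ_{n_{C[a]}}$ by
$$
f(x'+cg_a)-f(x')=\delta_a(x;c)g_a\qquad(0\le c<p).
$$
Then $\delta_a(x;0)=0$, the map $\delta_a(x;\cdot)$ is bijective modulo $p$, and
\begin{equation}\label{vdp}
f(x)=f(0)+\sum_{a\in C}\delta_a(x;x_a)g_a.
\end{equation}
Conversely, take any functions $\delta_a$ with these two properties that depend on $x$ only through $x'$. Then \eqref{vdp} defines an isometry with these coefficients. Indeed, each digit of $f(x)$ is a permutation of the same digit of $x$, and this permutation depends only on the higher digits.

Put $m_a(f;x)=\delta_a(x;1)$ and $m(f;x)=(m_a(f;x))_{a\in C}\in M_C$. For an interval $J\subset C$ with top $a$, let $\sigma_J(f;x)$ be the list of the coefficients of $p^{|J|-1}$ in the base $p$ expansions of the residues
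$$
\delta_a(x;c)/\delta_a(x;1),\qquad c=2,\dots,p-1.
$$
It belongs to the set $\Sigma_J$ of all permutations of $(2,\dots,p-1)$ if $|J|=1$, and of all lists of $p-2$ digits if $|J|>1$. Note that $|\Sigma_J|>1$ if and only if $n_J$ is odd and greater than $3$. We identify $f$ with $f+\mathrm{const}$. Formula~\eqref{vdp} gives the following.
\begin{itemize}
\item[(I1)] Isometries correspond bijectively to arbitrary choices of the functions $m_a$ and $\sigma_J$, each depending only on the digits at the proper multiples of $a$, or of the top of $J$, respectively.
\item[(I2)] Replacing $f$ by $kf$, where $k\in\aut(G_C)$, multiplies $m$ by $k$ and does not change the $\sigma_J$.
\item[(I3)] For a class $D\subset C$, the element $m(f_{D,x};x_D)$ is the restriction of $m(f;x)$, and $\sigma_J(f_{D,x};x_D)=\sigma_J(f;x)$ for $J\subset D$.
\end{itemize}

\subsection{Atlases}
An \emph{atlas} is a family of isometries $f_{J,x}$ of $G_J$, called \emph{charts}, where $J$ runs over the intervals and $x$ over $G$. We require that $f_{J,x}$ depend only on $x_{J^+}$ and that $(f_{J,x})_{I,x}=f_{I,x}$ for $I\subset J$. For a subrigid class $C$ we put $f_{C,x}=\prod_pf_{C_p,x}$. By (I1) and (I3), an atlas amounts to functions
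\begin{equation}\label{data}
m_J:G\to\mZ_{n_J}^*,\qquad\sigma_J:G\to\Sigma_J
\end{equation}
that depend only on $x_{J^+}$ and satisfy $m_J\equiv m_I\pmod{n_I}$ whenever $I\subset J$ have the same top. These functions are the coefficients of $f_{J,x}$ at the top of $J$.

\begin{lemma}\label{atlas}
An aligned model $r$ is standard if and only if there is an atlas such that, for all rigid $C$ and all $x$, the map $f_{C,x}$ is an isomorphism from $r_{C,x}$ onto the Cayley model of $\cA_C$.
\end{lemma}

\begin{proof}
An isomorphism from $r$ onto the Cayley model induces such an atlas. For the converse, we show that every atlas is induced by a permutation $f$ of $G$ that permutes the cosets of each $\cA$-group. The pullback of $r_0$ by $f$ is then aligned and standard, and it equals $r$ by Lemma~\ref{glue}.

If $a\in P$ lies in no rigid class, put $\delta_a(x;c)=c$. Otherwise let $J$ be the longest interval with top $a$, and let $\delta_a(x;c)$ be the least nonnegative representative of the corresponding coefficient of $f_{J,x}$. Put
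$$
f(x)=\sum_{a\in P}\delta_a(x;x_a)g_a.
$$
Let $b\mid a$ be powers of $p$ in $P$. Modulo $\grp{pg_b}$, the $a$th term depends only on $x_a$ and $x_{I^+}$, where $I$ is the set of multiples of $b$ in $J$. (We put $I=\varnothing$ if $a$ lies in no rigid class.) By the convexity of $I$, every element of $I^+$ lies strictly above $b$ and does not divide $a$.

It follows that $f(x)_b$ is a permutation of $x_b$, and that this permutation depends only on the digits at proper multiples of $b$ and at elements strictly above $b$. So $f$ is triangular for a suitable linear order on $P$, and hence bijective. It permutes the cosets of each $\cA$-group $H$, because $P\setminus P(H)$ is an up-set.

Let $C$ be the rigid class of a section $U/L$, let $b$ be the bottom of $C_p$, and let $y\in x+U$. Consider the $p$-component of $f(y)$ modulo $\grp{pg_b}$. The terms with $a<b$ vanish. The elements of $C$ above $b$ lie in $C_p$. So if $a$ exceeds the top of $C_p$, then neither $a$ nor any element of $I^+$ belongs to $P(U)$, and the $a$th term does not depend on $y$. The remaining terms form the expansion~\eqref{vdp} of the chart $f_{C_p,x}$. Thus $f$ induces the given charts.
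\end{proof}

The next lemma will be used to construct atlases.

\begin{lemma}\label{extend}
Let $r$ be aligned and locally standard, $E$ a subrigid class, and $D$ an up-set of $E$ such that $\cA_D$ is normal. Let $f_{D,x}$ be isomorphisms from $r_{D,x}$ onto the Cayley model that depend only on $x_{D^+}$. Then they are induced by isomorphisms $f_{E,x}$ from $r_{E,x}$ onto the Cayley model that depend only on $x_{E^+}$.
\end{lemma}

\begin{proof}
We have $D^+\subset E^+$, and $G_D$ is a quotient of $G_E$. For each value of $x_{E^+}$ choose an isomorphism of the standard model $r_{E,x}$ onto the Cayley model. The map it induces on $G_D$ differs from $f_{D,x}$ by an element of $G_D\rtimes K_D$, which lifts to $G_E\rtimes K_E$.
\end{proof}

\subsection{Twists}
We can now list the locally standard models.

\begin{definition}\label{deftwist}
A twist consists of a function $u:G\to O$ and functions $\sigma_J^C:G\to\Sigma_J$, one for each interval $J$ and each rigid class $C\supset J$, such that
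\begin{itemize}
\item[(T1)] each $u_C$ lifts to a function $G\to M_C$ whose $a$th component depends only on the digits in $C^+\cup a^+$;
\item[(T2)] $\sigma_J^C$ depends only on the digits in $C^+\cup J^+$, and $\sigma_J^C=\sigma_J^D$ for $J\subset D\subset C$.
\end{itemize}
\end{definition}

\begin{theorem}\label{twists}
The aligned locally standard models of $\cA$ are in bijection with the twists. A model is standard if and only if its twist satisfies the following conditions:
\begin{itemize}
\item[(S1)] $u=\theta\circ m$ for a function $m:G\to M$ such that, for each interval $J$ with top $a$, the residue of $m_a$ modulo $n_J$ depends only on $x_{J^+}$;
\item[(S2)] each $\sigma_J^C$ is independent of $C$ and depends only on $x_{J^+}$.
\end{itemize}
\end{theorem}

\begin{proof}
Given a model $r$, choose isomorphisms $h_{C,x}$ from $r_{C,x}$ onto the Cayley model that depend only on $x_{C^+}$. They are isometries, and by normality they are unique up to $G_C\rtimes K_C$. By (I2), the functions
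$$
u_C(x)=m(h_{C,x};x_C)K_C,\qquad\sigma_J^C(x)=\sigma_J(h_{C,x};x_C)
$$
depend only on $r$. By (I1) and (I3) they form a twist.

Conversely, by (I1) a twist and a choice of lifts in (T1) define isometries $h_{C,x}$. Let $\rho_{C,x}$ be the pullback of the Cayley model by $h_{C,x}$. For rigid $D\subset C$, the isometries $(h_{C,x})_{D,x}$ and $h_{D,x}$ have the same functions $\sigma_J$, and their functions $m$ differ at each point of $G_D$ by an element of $K_D$. This element is determined by the components at the tops of the intervals $D_p$, which are constant on $G_D$. So it is the same at all points, and the two isometries define the same model. The same argument shows that $\rho_{C,x}$ does not depend on the lifts. By Lemma~\ref{glue}, the twist comes from exactly one model.

Finally, (S1) and (S2) say exactly that the twist comes from data of the form~\eqref{data}, that is, that the $h_{C,x}$ can be taken from one atlas. It remains to apply Lemma~\ref{atlas}.
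\end{proof}

\begin{remark}\label{constant}
\rm Let $\varphi$ be a similarity of $\cA$, that is, a permutation of the basic sets preserving the structure constants. On each rigid class it is induced by a group automorphism (\cite[Theorem~6.6]{EP02}, see \cite[Section~3]{EP15}). So the model $\varphi\circ r_0$ is locally standard, its twist satisfies (S2), and $u$ is constant. The value of $u$ is the part of the outer multiplier of $\varphi$ indexed by the rigid classes. Hence $\varphi$ is induced by an isomorphism if and only if $u\in\theta(M)$. This is a version of the criterion of~\cite{EP15} that does not require quasidensity; compare also~\cite{M04}.
\end{remark}

\section{Proof of Theorem~\ref{main}}

By Lemma~\ref{align} and Theorem~\ref{twists}, we have to decide when every twist satisfies (S1) and (S2). The function $u$ and the families $(\sigma_J^C)_C$ for different $J$ can be chosen independently.

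Fix $J$ with $|\Sigma_J|>1$. A function of the digits that depends only on $x_E$, and also only on $x_{E'}$, depends only on $x_{E\cap E'}$. So (T2) allows us to choose, for each connected component $\mathcal K$ of the poset of rigid classes containing $J$, an arbitrary function of the digits in
$$
J^+\cup\bigcap_{C\in\mathcal K}C^+.
$$
Hence (S2) holds for all twists if and only if condition (1) holds.

To treat (S1), for $z\in G$ let $e_z(x)$ be $1$ if $x_a=z_a$ whenever $z_a\ne0$, and $0$ otherwise. The $e_z$ form a basis of the group of integer valued functions on $G$, because this is so for a single digit and the $e_z$ are products over the digits. Thus a function $\phi$ from $G$ to a multiplicative abelian group has a unique expansion
$$
\phi(x)=\prod_{z\in G}\phi_z^{\,e_z(x)},
$$
and taking coefficients commutes with homomorphisms. Let $F(z)$ be the up-set generated by $\{a:z_a\ne0\}$. For an up-set $E$, the function $\phi$ depends only on $x_E$ if and only if $\phi_z=1$ whenever $F(z)\not\subset E$.

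The sets $J^+$ and $C^+\cup a^+$ are up-sets. So $u$ satisfies (T1) if and only if all its coefficients $u_z$ lie in the respective groups $O^{F(z)}$. Similarly, $m$ is as in (S1) if and only if its coefficients lie in the groups $M^{F(z)}$. Therefore (S1) means that $u_z\in\theta(M^{F(z)})$ for all $z$. Every up-set is of the form $F(z)$, so (S1) holds for all twists if and only if condition (2) holds.

The last assertion of the theorem follows because restrictions of standard models are standard.\qed

\section{Models of rigid S-rings}\label{local}

We begin with two consequences of known results.

\begin{lemma}\label{small}
Let $K\le\aut(G)$ have order $k$. If $k\le2$, or if the least prime divisor $p$ of $n$ exceeds $3k(k-1)^2$, then $\cyc(K,G)$ is absolutely separable.
\end{lemma}

\begin{proof}
By \cite[Theorem~1.1]{MP}, a scheme with valencies at most $2$ is separable unless its thin residue is a Klein four-group. In our case the relations of valency $1$ form a cyclic group. Next, by \cite[Corollary~5.4]{P20}, a scheme of degree $n$ and maximal valency $k$ is separable if $n>3c(k-1)k$, where $c$ is the maximum over $x\ne y$ of the number of $z$ with $r(z,x)=r(z,y)$. For each $\kappa\in K\setminus\{1\}$ the equation $x-z=\kappa(y-z)$ has at most $n/p$ solutions. Hence $c\le(k-1)n/p$.
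\end{proof}

The following proposition concerns Frobenius schemes. These were studied in~\cite{PR}, where the orders $p^2$ and $p^3$ are among the exceptions. We give a proof for all orders.

\begin{proposition}\label{frob}
Let $p$ be an odd prime, $\ell\ge2$, and let $K\le\mZ_{p^\ell}^*$ have order dividing $p-1$. Then $\cA=\cyc(K,\mZ_{p^\ell})$ is absolutely separable.
\end{proposition}

\begin{proof}
Put $R=\mZ_{p^\ell}$ and $H=pR$, and let $\mu\ge K$ be the subgroup of order $p-1$ in $R^*$. Distinct elements of $\mu$ are distinct modulo $p$. Take a model and denote the $p$ blocks of $\sim_H$ by $\Omega_i$.

\emph{Step 1: coordinates on the blocks.} Let $x\notin\Omega_j$. There is a unit $v$, depending only on the two blocks, such that $r(x,y)=K(v+\lambda_x(y))$ for all $y\in\Omega_j$, with a unique $\lambda_x(y)\in H$. The elements of $K(v+h')-K(v+h)$ that lie in $H$ form the set $K(h'-h)$. Hence
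$$
r(y,y')=K(\lambda_x(y')-\lambda_x(y))\qquad(y,y'\in\Omega_j),
$$
so $\lambda_x$ is an isomorphism from $\Omega_j$ onto the Cayley model of $\cA_H$.

We claim that each block can be identified with $H$ so that all the maps $\lambda_x$ become affine with slope in $K$. This is clear if $\cA_H$ is normal. By Theorem~\ref{structure}, the only other possibility is $\ell=2$ and $K=\mu$. That case is treated in Steps 4 and~5.

\emph{Step 2: colors between two blocks.} Write points as $(i,x)$ with $x\in H$. For $i\ne j$ we have $r((i,x),(j,y))=K(v+\lambda(x,y))$, where $\lambda$ is affine in $y$ with slope $b(x)\in K$, and $-\lambda$ is affine in $x$ with slope in $K$. Then
$$
b(x)p=\lambda(x,p)-\lambda(x,0)=c+\alpha x,
$$
where $c\in H$ and $\alpha$ is a difference of two elements of $K$. If $\alpha\ne0$, then $\alpha$ is a unit and the right-hand side vanishes for some $x$, which is impossible. So $b$ is constant. After multiplying by an element of $K$, we obtain
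$$
r((i,x),(j,y))=K(g_{ij}+b_{ij}y-x),\qquad g_{ij}\in R^*,\quad b_{ij}\in K.
$$

\emph{Step 3: three blocks.} Fix $i\ne l$ and $z\in H$. Put $w=g_{il}+b_{il}z$ and, for $j\ne i,l$, put $w_j=g_{ij}+b_{ij}(g_{jl}+b_{jl}z)$. We show that $w_j=w$.

The path $(i,x),(j,y),(l,z)$ has the colors $Ks$ and $K(w_j-x-s)$, where $s=g_{ij}+b_{ij}y-x$ runs over $g_{ij}+H$. The color of its ends is $K(w-x)$. Let $\chi$ be a character of $R^*$ with kernel $\mu$, and let $x,e\in p^{\ell-1}R$. Sum the value of $\chi$ on the second color over all such paths whose first color lies in $\mu(1+e)$. Comparison with the Cayley model gives
$$
\sum_{j\ne i,l}\chi(w_j-\kappa_j-x-\kappa_je)=\sum_{\kappa\in\mu\setminus(w+H)}\chi(w-\kappa-x-\kappa e),
$$
where $\kappa_j$ is the element of $\mu$ in $g_{ij}+H$.

The map $\psi(e)=\chi(1+e)$ is a nontrivial character of $p^{\ell-1}R$. The $\kappa$th term on the right equals $\chi(w-\kappa)\,\psi\bigl(-(x+\kappa e)/(w-\kappa)\bigr)$, and similarly on the left. So the right-hand side is a combination, with nonzero coefficients, of $p-2$ distinct characters of the variable $(x,e)$. The left-hand side also has $p-2$ terms, so the terms match one by one. It follows that $w_j\equiv w\pmod p$ and $\chi(w_j-\kappa_j)=\chi(w-\kappa_j)$. Since $\chi$ is faithful on $1+H$, we get $w_j=w$.

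Now fix a block $\Omega_o$, and put $f(o,x)=x$ and $f(j,y)=g_{oj}+b_{oj}y$ for $j\ne o$. By Steps 1--3, $r(\xi,\eta)=K(f(\eta)-f(\xi))$ for all points $\xi$ and $\eta$. So the model is standard.

\emph{Step 4: additivity for $\ell=2$ and $K=\mu$.} The basic sets outside $H$ are $X_t=K(1+pt)$, $t\in\mF_p$. Let $t(x,y)=t$ if $r(x,y)=X_t$, and $t(x,y)=0$ within a block. This function is symmetric, and with $v=1$ we have $\lambda_x=p\,t(x,\cdot)$. We show that for $x,x'$ in the same block, $t(x,\cdot)-t(x',\cdot)$ is constant on every block.

Let $\mZ_{(p)}$ be the localization of $\mZ$ at $p$, let $\zeta$ be a primitive $p^2$th root of unity, and put $\mathcal O=\mZ_{(p)}[\zeta]^K$. This is a discrete valuation ring of rank $p$ over $\mZ_{(p)}$. Its residue field is $\mF_p$, and a uniformizer $\pi$ has $(\zeta-1)$-adic valuation $p-1$. Write the group ring multiplicatively, with generator $g$. Since $|K|$ is prime to $p$, the map $g\mapsto\zeta$ takes $\cA\otimes\mZ_{(p)}$ onto $\mathcal O$. Its kernel is spanned by the sums over $H$ and over $G$.

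The ring $\cA\otimes\mZ_{(p)}$ acts by adjacency matrices on $V=\mZ_{(p)}^\Omega$. The kernel above maps $V$ into the submodule $V_0$ of vectors constant on each block. So $\Lambda=V/V_0$ is a torsion-free $\mathcal O$-module, and hence is free of rank $p-1$. Taking the sums over the blocks modulo $p$ gives an epimorphism
$$
\Lambda\to\mF_p^{\,p}/\grp{(1,\dots,1)}.
$$
On the target, each $X_t$ and the set $H\setminus\{0\}$ act as $-1$. So $\mathcal O$ acts there through $\mF_p$, and comparing dimensions shows that the kernel is $\pi\Lambda$. In particular, the difference $d$ of the indicator vectors of $x$ and $x'$ lies in $\pi\Lambda$.

Let $T=\sum_{t=0}^{p-1}tX_t\in\cA$, with image $\tau\in\mathcal O$. Modulo $p$, the coefficients of $T$ form an affine function on each coset of $H$. So $(g-1)^{2p}T=(g^p-1)^2T=0$ in $\mF_pG$, and $T$ is divisible there by $(g-1)^{p^2-2p}$. The $(\zeta-1)$-adic valuation of $\tau$ is therefore at least $p^2-2p>(p-1)(p-2)$. It follows that $\pi^{p-1}$ divides $\tau$, and $\tau\pi\in p\mathcal O$. Thus $Td\in pV+V_0$, as required.

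\emph{Step 5: the claim of Step 1 in the remaining case.} By Step 4 there are bijections $\alpha_{ij}:\Omega_i\to\mF_p$ such that
$$
t(x,y)=\alpha_{ij}(x)+\alpha_{ji}(y)\qquad(x\in\Omega_i,\ y\in\Omega_j,\ i\ne j).
$$
It suffices to prove that $\alpha_{li}$ and $\alpha_{lj}$ are affinely related for distinct $l,i,j$.

Let $\omega$ be a primitive $p$th root of unity. For $s\in\mF_p^*$ let $A_s$ be the matrix by which $\sum_t\omega^{st}X_t$ acts in the model. The coefficients of this element form a primitive Dirichlet character modulo $p^2$. Its Fourier transform is the conjugate character times a nonzero Gauss sum. Hence $A_sA_{s'}$ is a nonzero multiple of $A_{s+s'}$ if $s+s'\ne0$, and $A_sA_{-s}$ is a nonzero scalar on the vectors with zero sum over each block.

Let $W_j$ be the space of complex vectors supported on $\Omega_j$ with zero sum, and put $\epsilon_{lj}^s=\omega^{s\alpha_{lj}}\in W_l$. The space $A_sW_j$ has dimension $p-1$ and lies in the span of the $\epsilon_{lj}^s$ with $l\ne j$. So it equals this span. For $\gamma\in\mF_p\setminus\{0,1\}$ we therefore have
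$$
0\ne A_1\epsilon_{ij}^{\gamma-1}\in A_1W_i\cap A_\gamma W_j.
$$
A block $\Omega_l$ on which this vector is nonzero has $l\ne i,j$, and on it $\alpha_{li}-\gamma\alpha_{lj}$ is constant. Distinct $\gamma$ give distinct $l$. There are $p-2$ values of each, so every $l\ne i,j$ occurs.
\end{proof}

The argument for $|G_2|=4$ in the next lemma is modeled on the proof in~\cite{DGS} that a normalized conference matrix has a symmetric or skew core.

\begin{lemma}\label{link}
Let $G=G_1\times G_2$, where either $|G_2|=3$, or $|G_2|=4$ and $|G_1|$ is an odd prime. Let $K\le\aut(G)$ and $K_1=K\cap\aut(G_1)$. If $\cB=\cyc(K_1,G_1)$ is absolutely separable, then so is $\cA=\cyc(K,G)$.
\end{lemma}

\begin{proof}
If $\cA$ is a tensor product over $G_1$ and $G_2$, use Lemma~\ref{small}. Otherwise $K=K_1\cup K_1(\varepsilon,-1)$ with $\varepsilon\notin K_1$. Let $r$ be an aligned model. The color of $((y,c),(y',c'))$ projects onto $\{\pm(c'-c)\}$ in $G_2$, and its projection to $G_1$ depends only on $y$ and $y'$.

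For $c'=c+1$ this color is $K(X\times\{1\})$ for a unique $K_1$-orbit $X=\rho_c(y,y')$. The points $(y',c+1)$ and $(y',c-1)$ are joined by the color $\{0\}\times\{\pm2\}$. Therefore
$$
r((y,c),(y',c-1))=K(X\times\{-1\}).
$$
Moving the first point instead gives $r((y,c+2),(y',c+1))=K(X\times\{-1\})$, and so $\rho_{c+2}=\rho_c$. For $|G_2|=3$, all the $\rho_c$ thus coincide.

Let $|G_2|=4$ and $y\ne y'$, and regard nonzero $K_1$-orbits as elements of the group $\aut(G_1)/K_1$. Consider the paths from $(y,0)$ to $(y',2)$ through $(z,\pm1)$, where $z\ne y,y'$. Write their colors as $K(X\times\{1\})$ and $K(Y\times\{1\})$. For both signs, $X/Y=\rho_0(y,z)/\rho_1(z,y')$. So the multiset of these ratios is the same as in the Cayley model, where their product is $\prod_{z\ne0,d}z/(d-z)=1$ for some $d\ne0$. On the other hand,
$$
\prod_{z\ne y}\rho_0(y,z)=\prod_{z\ne y'}\rho_1(z,y'),
$$
since each orbit occurs $|K_1|$ times on either side. Dividing gives $\rho_0(y,y')=\rho_1(y,y')$.

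In both cases we have found a coloring $\rho$ such that
$$
r((y,c),(y',c'))=K(\rho(y,y')\times\{c'-c\})
$$
for all pairs. It remains to see that $\rho$ is a model of $\cB$, for then $\rho$ is standard and so is $r$. Let $\Theta$ be the linear map taking each basic set of $\cB$ to its adjacency matrix in $\rho$. The tensor product of $\Theta$ with the regular representation of $G_2$ is multiplicative on $\cA$, because $r$ is a model. Let $\cB^\pm$ be the $\pm1$-eigenspaces of $\varepsilon$ in $\cB\otimes\mQ$, and let $\delta=g-g^{-1}$ for a generator $g$ of $G_2$. Then $\cA\otimes\mQ$ contains $\cB^+\otimes1$ and $\cB^-\otimes\delta$. Since $\delta^2\ne0$, the map $\Theta$ is multiplicative.
\end{proof}

\section{Proof of Theorem~\ref{pgroup}}

By \eqref{rad}, for a rigid class $C$ the order of $K_C$ divides $p-1$ if $p$ is odd. If $p=2$, then
\begin{equation}\label{two}
K_C\ \text{ is one of }\ \{1\},\quad\{\pm1\},\quad\{1,-1+n_C/2\}.
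\end{equation}

Suppose that (1) fails, so that $J=C_i\cap C_{i+1}$ has rank $2$. Then $J$ is a single element of $P$ and is not rigid. No maximal rigid class contains both neighbors of $J$ in $P$. So the rigid classes with top $J$ and those with bottom $J$ form two components of the poset in Theorem~\ref{main}(1), and $\cA$ is not absolutely separable. Next, a maximal rigid class of order $p$ is disjoint from all other rigid classes. By Lemma~\ref{glue}, each of its models is a restriction of a model of $\cA$. So (2) is necessary as well.

Conversely, assume (1) and (2). All the $\cA_{C_i}$ are absolutely separable, by (2), Lemma~\ref{small} and Proposition~\ref{frob}. Hence every aligned model $r$ is locally standard. Put $D_i=C_i\cap C_{i+1}$ for $i<s$, and $D_s=\varnothing$. Each S-ring $\cA_{D_i}$ is normal. Indeed, for $p=2$ we have $K_{D_i}\le\{\pm1\}$ by~\eqref{two}. For odd $p$ the radical is trivial, and we use Theorem~\ref{structure} and~(1).

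Applying Lemma~\ref{extend} to $D_i\subset C_i$ for $i=s,\dots,1$, we choose isomorphisms $f_{C_i,x}$ onto the Cayley models that agree on the $D_i$. An interval lying in $C_i$ and in some $C_j$ with $j>i$ lies in $D_i$. So the restrictions of these isomorphisms form an atlas, and $r$ is standard by Lemma~\ref{atlas}.\qed

\section{Proof of Theorem~\ref{dual}}

Let $G=\mZ_{72}$, and let $\mathcal R=\cyc(\aut(G),G)$, whose basic sets consist of all elements of a given order. Define two partitions, each by splitting one basic set of $\mathcal R$. For $\cA$, split the elements of order $12$ into $\{\pm6\}$ and $\{\pm30\}$. For $\widehat\cA$, split the generators according to the value of the primitive character $\chi$ modulo~$12$.

Over $\mQ$, the span of the first partition is obtained from $\mathcal R$ by adding the element with coefficient $\chi(u)$ at $6u$, $u\in\mZ_{12}^*$. The Fourier transform of this element is $\sqrt{12}\,\chi$. So the Fourier transform takes the complex span of the first partition onto the space of functions constant on the parts of the second. This space is closed under pointwise products. Hence $\cA$ is an S-ring and $\widehat\cA$ is its dual.

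For both S-rings the preorder is divisibility on $P=\{2,4,8,3,9\}$. The rigid classes are those of order dividing $6$, for which $M_D=K_D$, and one class $C$ of order $12$ with $K_C=\{\pm1\}$. Thus $O=M_C/K_C$ has order $2$, and condition (1) of Theorem~\ref{main} is void. All rigid classes are absolutely separable by Lemma~\ref{small}.

For $\widehat\cA$ we have $C=\{4,8,9\}$ and $C^+=8^+=9^+=\varnothing$. So $O^F=1$ for $F\ne\varnothing$, while $\theta(M)=O$. By Theorem~\ref{main}, $\widehat\cA$ is absolutely separable.

For $\cA$ we have $C=\{2,4,3\}$. Take $F=C^+=\{8,9\}$, so that $O^F=O$. The set $F$ lies in neither $\{2,4\}^+=\{8\}$ nor $\{3\}^+=\{9\}$. Hence $\theta(M^F)=1$, and $\cA$ is not absolutely separable.\qed

\section{Proof of Theorem~\ref{orders}}

\subsection{Necessity}
A divisor $d$ of a good number $n$ is good. Indeed, $n/d$ copies of a model of an S-ring $\cB$ over $\mZ_d$ form a model of the wreath product of $\cB$ with the group ring of $\mZ_{n/d}$, and restrictions of standard models are standard.

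Let $n$ be as in the theorem, and suppose that it is not as in (1) and is not of the form $p,2p,3p,4p$ or $p^2$ for a prime $p\ge5$. Then $n$ is divisible by $72$, or by a number $pqs$ in which $p\ge5$ and $s$ are primes and $q$ is an odd prime or $4$. The number $72$ is not good by Theorem~\ref{dual}. So let $n=pqs$. If $s=p\ne q$, replace $(q,s)$ by $(p,q')$, where $q'$ is a prime divisor of $q$, and pass to this divisor of $n$. Thus we may assume that $s\ne p$ or $q=s=p$.

Let $|U|=pq$ and $|L|=q$, and put $\cA_U=\cyc(K,U)$ with $K$ as follows. If $q=p$, then $K$ has order $p-1$. Otherwise $K$ consists of the pairs in $\mZ_p^*\times\mZ_q^*$ whose entries are both squares or both nonsquares. By \eqref{rad} and Theorem~\ref{structure}, the class $P(U)$ is rigid, and the class $J$ of $U/L$ has rank~$2$. Let $\cA_{G/L}$ be the tensor product of $\cA_J$ with the group ring of $\mZ_s$ if $s\ne p$, and a copy of $\cA_U$ if $q=s=p$. There is a $U/L$-wreath product $\cA$ with these restrictions \cite[Theorem~3.4]{EP12}.

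If $q=s=p$, the rigid classes containing $J$ are $\{p,p^2\}$ and $\{p^2,p^3\}$, and they form a disconnected poset. Let $s\ne p$, and let $a$ be the element of $P$ outside $P(U)$. It lies above all elements of $P(L)$, but not above $J$. A rigid class $C\supset J$ lies in $P(U)$ and differs from $J$. So it meets $P(L)$, and $a\in C^+\setminus J^+$. In both cases condition (1) of Theorem~\ref{main} fails, and $n$ is not good.

\subsection{Sufficiency in case (2)}
For $n=p^2$ apply Theorem~\ref{pgroup}. Let $n=tp$ with $t\le4$. Every rigid class is absolutely separable. This follows from the assumption on $p$, Lemmas~\ref{small} and~\ref{link}, and the fact that a cyclotomic S-ring of order $2p$ is a tensor product. So we may assume that $P$ is not rigid. Then each rigid class is the tensor product of its Sylow parts, and the maximal intervals are disjoint. Given an aligned model, choose on each maximal interval any isomorphisms onto the Cayley model, and apply Lemma~\ref{atlas}.

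\subsection{Sufficiency in case (1)}
We may assume that $n=tp^k$ with $(t,p)=(3,2)$ or $(4,3)$. Let $T$ be the set of elements of $P$ dividing $t$.

Let $C$ be rigid. By \eqref{rad}, the group $K'_C=K_C\cap\aut(G_{C_p})$ is as in \eqref{two} if $p=2$. If $p=3$, then $K'_C\le\{\pm1\}$ and $|K_C|\le2$. By Lemmas~\ref{small} and~\ref{link}, $\cA_C$ is absolutely separable. So every aligned model $r$ is locally standard, and it remains to construct an atlas as in Lemma~\ref{atlas}.

Call an interval of powers of $p$ \emph{free} if it lies in a rigid class $C$ that does not contain $T$; for such a class $K_C=K'_C$. Call a rigid class $C$ \emph{mixed} if $C\supset T$ and $n_{C_p}>2$. A rigid class that is not mixed is the tensor product of its Sylow parts. Let $B$ be the set of powers of $p$ that are incomparable with all elements of $T$. If $T$ is subrigid, then $B$ is a segment of the chain $P_p$ and $T^+$ is the part of the chain above it. Every rigid class containing $T$ lies in $B\cup T$. We need three observations, in which $I$ is an interval of powers of $p$ with bottom $b$.

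(a) \emph{If $I$ is free and $D\subsetneq I$ is a class, then $\cA_D$ is normal.} Indeed, $K_D\le\{\pm1\}$.

(b) \emph{If $I\cup T$ is subrigid and $D=(I\setminus\{b\})\cup T$, then $\cA_D$ is normal.} Here $K_D\cap\aut(G_{D_p})\le\{\pm1\}$. If $\rad(\cA_D)=0$, apply Theorem~\ref{structure}; the factors of rank $2$ have order at most $3$. Otherwise, by \eqref{rad}, the Sylow $2$-subgroup of $G_D$ has order $4$ and $K_D$ contains its inversion. Then $\cA_D$ is the tensor product of two S-rings whose groups lie in $\{\pm1\}$.

(c) \emph{If $J\cup T$ is mixed, $J$ has bottom $b$, and $J\subset I\subset B$, then $I\cup T$ is subrigid.} We may assume that $I\ne J$ and that $I$ is free. Then $n_I\ge8$, so $\rad(\cA_I)=0$. The set $I\cup T$ is a class, and the radical of $\cA_{I\cup T}$ lies in $G_T$. As in (b), it suffices to show that this radical is trivial. For $t=3$ this holds because a basic set containing a generator is disjoint from $G_I$.

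For $t=4$, let $g$ and $z$ generate $G_I$ and its proper subgroup $G_J$. The basic set $Z$ containing $(z,1)$ does not contain $(z,-1)$, because $J\cup T$ is rigid. The set $Z+(K_Ig\times\{0\})$ is a union of basic sets and contains the generator $(z+g,1)$. It does not contain $(z+g,-1)$, since $K_I\le\{\pm1\}$ and $z+2g\notin G_J$. This proves~(c).

We now choose the charts step by step, keeping the following property: $f_{C,x}$ is an isomorphism onto the Cayley model for every subrigid class $C$ whose Sylow parts have charts. By the uniqueness in Lemma~\ref{glue}, it suffices to check this for rigid $C$. The charts chosen will always be isomorphisms, so only mixed classes need attention. Intervals of order $2$ have only one chart.

We go down through the powers $b$ of $p$ that lie in rigid classes. Let $I(b)$ be the longest interval with bottom $b$. Let $E$ be either $I(b)$, assumed free, or $I(b)\cup T$, assumed subrigid with a chart on $T$ already chosen. In both cases $E^+=I(b)^+$. To \emph{treat $b$ by means of $E$} is to apply Lemma~\ref{extend} to $E\setminus\{b\}\subset E$, which is possible by (a) and (b). This gives charts on $I(b)$ and, by restriction, on all intervals with bottom~$b$.

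If $T$ is not subrigid, there are no mixed classes, and we treat each $b$ by means of $I(b)$. Otherwise we proceed in three stages.

First treat all $b$ such that $I(b)$ meets $T^+$. These $b$ come first in the descending order. The intervals $I(b)$ are free, and we take $E=I(b)$.

Next choose the charts on $T$. If no mixed class has a chart on its $p$-part so far, take any isomorphisms depending only on $x_{T^+}$. Otherwise let $b$ be the least bottom of such a $p$-part, and put $I=I(b)\cap B$. By (c), the class $E=I\cup T$ is subrigid. It contains all the mixed classes in question, and $E^+=T^+$. By (a), $\cA_I$ is normal. So Lemma~\ref{extend}, applied to $I\subset E$, gives the required charts on $T$.

Finally treat the remaining $b$. If $I(b)\cup T$ is subrigid, take it as $E$; it contains every mixed class whose $p$-part has bottom $b$. Otherwise $I(b)$ is free, and we take $E=I(b)$. In this case no mixed class has a $p$-part with bottom $b$. Indeed, such a class would force $b\in B$, hence $I(b)\subset B$, contrary to (c).

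The resulting atlas satisfies the condition of Lemma~\ref{atlas}, so $r$ is standard.\qed

\end{document}
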